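\documentclass[a4paper]{article}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\vv}{\mathsf{v}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
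\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\large\scshape}{\thesection.}{3pt}{}

\title{\textbf{Uniqueness of the Non-commutative Divergence\\ on a Closed Surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taniguchi expressed the Turaev cobracket on a closed oriented surface as the divergence of a particular flat homological connection. For every genus $g\geq2$, we show that all flat homological connections have this same divergence. We then prove the converse: up to a scalar and a coboundary, it is the only $1$-cocycle that is continuous in the augmentation topology. Thus the continuous first cohomology of the Goldman Lie algebra with coefficients in its tensor square is spanned by the Turaev cobracket. The proof works in fixed genus and in all degrees.
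\end{abstract}

\section{Introduction}

The free loops on an oriented surface span a Lie bialgebra, whose bracket is due to Goldman \cite{Gol} and whose cobracket $\delta$ is due to Turaev \cite{Tur}. For surfaces with boundary, Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} wrote the framed version of $\delta$ as a non-commutative divergence. Taniguchi \cite{Tan1} did the same for a closed surface with fundamental group $\pi$. Starting from a presentation of $\pi$, he built a flat homological connection on the bimodule $\Omega^1\K\pi$ whose divergence satisfies
\[
 \Div\circ\,\vv=\delta,\qquad \Div\colon \HH^1(\K\pi)\to|\K\pi/\K1|^{\otimes2},
\]
where $\vv\colon|\K\pi|\to\HH^1(\K\pi)$ is the map of Vaintrob \cite{Vai}. This factorisation is the basis of his treatment of the Kashiwara--Vergne problem on closed surfaces \cite{Tan2}.

The theorem of \cite{Tan1} is an existence statement, and it suggests two questions. Which flat connections give the cobracket? And are there other cocycles, of which the divergence would be only one example? For vector fields on a manifold, the divergence is known to be the only $1$-cocycle with values in functions, up to scalars and closed $1$-forms \cite{DL}. Our main result answers the first question, and answers the second for cocycles that are continuous with respect to the powers of the augmentation ideal (Definition \ref{def:cont}).

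\begin{theorem*}
Let $\pi$ be the fundamental group of a closed oriented surface of genus $g\geq2$, and put $\g=|\K\pi/\K1|$.
\begin{enumerate}[(1)]
\item Every flat homological connection on $\Omega^1\K\pi$ induces the same map $\Div\colon\HH^1(\K\pi)\to\g\otimes\g$. In particular, $\Div\circ\,\vv=\delta$ holds for all of them.
\item If $\Psi\colon\HH^1(\K\pi)\to\g\otimes\g$ is a $1$-cocycle and $\Psi\circ\vv$ is continuous, there are unique $c\in\K$ and $m\in\g\otimes\g$ such that $\Psi(f)=c\Div(f)+f\cdot m$ for all $f$.
\item The continuous cohomology $H^1_{\mathrm{cont}}(\g;\g\otimes\g)$ is one-dimensional and is spanned by $\delta$.
\end{enumerate}
\end{theorem*}
\noindent These are Theorem \ref{thm:flat}, Corollary \ref{cor:HH} and Theorem \ref{thm:main}, respectively. Consequently, the Goldman bracket and its topology determine the cobracket up to a scalar and a coboundary. Equivariance under the mapping class group removes the coboundary. We have not been able to dispense with continuity in (2) and (3); see Remark \ref{rem:open}.

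The closest earlier uniqueness theorem that we know is due to Baudat \cite{Bau}. It concerns cocycles of degree zero on the derivations of a free algebra of rank at least $3$, restricted to finite-degree quotients, and has a counterpart for the Enomoto--Satoh trace. Nobuta \cite{Nob} studied compatible cobrackets on the algebra of $\mathrm{GL}_1$ Wilson loops. Part (1) is an algebraic instance of a principle of Naef and Safronov \cite{NS}, who showed that the variation of the loop coproduct is governed by Whitehead torsion.

The bulk of the paper is the proof of (3). We first subtract a coboundary so that the cocycle kills the powers of non-separating simple loops. This step uses normal forms as in Chas \cite{Cha}, and is similar in spirit to the vanishing theorem of Andersen and Villemoes \cite{AV}. We then pass to the associated graded Lie algebra, one of Kontsevich's Lie algebras \cite{Kon} modulo the symplectic element. The moves we perform there are modelled on Hatcher's flow on arc systems \cite{Hat} and on the chord slides of Morita, Sakasai and Suzuki \cite{MSS}. Such moves need a supply of unused letters, which ordinarily forces the genus to be large compared with the degree. We obtain the supply in fixed genus by localising at the eigenvalues of one generator. A non-commutative analogue of Peetre's theorem (Lemma \ref{lem:peetre}) shows that the cocycle survives this localisation.\\

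\noindent\textbf{Organisation of the paper.} Section \ref{sec:prelim} fixes the notation. Flat connections are treated in Section \ref{sec:flat}, on which the next three sections do not depend. Section \ref{sec:simple} normalises a cocycle on simple loops. Sections \ref{sec:cycles} and \ref{sec:walks} solve the graded problem, and Section \ref{sec:closed} completes the proof.\\

\noindent\textbf{Conventions.} The ground field $\K$ has characteristic zero, and $\otimes=\otimes_\K$. For an algebra $A$ we write $|A|=A/[A,A]$. The surface $\Sigma$ is closed, connected and oriented, has genus $g\geq2$, and carries a fixed hyperbolic metric.

\section{The Goldman Lie Algebra and its Associated Graded}\label{sec:prelim}

Put $\pi=\pi_1(\Sigma)$ and $\g=|\K\pi|/\K1$. The non-trivial free homotopy classes form a basis of $\g$, and the bracket is $[a,b]=\sum_{p\in a\cap b}\mathrm{sign}(p)\,a*_pb$. A \textit{cocycle} is a linear map $D\colon\g\to\g\otimes\g$ with
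\[
 D[a,b]=a\cdot Db-b\cdot Da .
\]
The coboundary of $m\in\g\otimes\g$ is $\partial m\colon a\mapsto a\cdot m$. The Turaev cobracket $\delta$ is a non-zero cocycle that vanishes on all powers of simple loops \cite{Tur}. The map $\vv\colon\g\to\HH^1(\K\pi)$ is a Lie algebra homomorphism, and $\vv(a)$ acts on $\g$ as $[a,\,\cdot\,]$; see \cite{Vai}.

\begin{definition}\label{def:cont}
Let $I\subset\K\pi$ be the augmentation ideal and $\g_n$ the image of $I^n$ in $\g$. A linear map $D\colon\g\to\g\otimes\g$ is \textit{continuous} if for every $n$ there is $N$ with $D(\g_N)\subset\sum_{p+q=n}\g_p\otimes\g_q$. We write $H^1_{\mathrm{cont}}(\g;\g\otimes\g)$ for the space of continuous cocycles modulo coboundaries.
\end{definition}

The bracket and the cobracket lower the filtration degree by at most $2$ (see \cite[Section 3]{AKKN} and \cite[Section 2]{Tan2}). Hence $\delta$ and all coboundaries are continuous.

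Let $H=H_1(\Sigma;\K)$, with intersection form $(\,\cdot\,,\cdot\,)$ and symplectic basis $x_1,y_1,\dotsc,x_g,y_g$, whose elements we call \textit{letters}. Let $T$ be the tensor algebra of $H$, and put $\omega=\sum_i[x_i,y_i]$ and $\Pi=T/(\omega)$. For $w\in|T|$ and a letter $z$, let $\partial_zw\in T$ be the cyclic derivative, obtained by opening $w$ at each occurrence of $z$ and deleting that occurrence. The formula
\[
 \sigma(w)(u)=\sum_{z}(z,u)\,\partial_zw\qquad(u\in H)
\]
defines a derivation of $T$ that kills $\omega$. The \textit{necklace bracket} $[w,w']=\sigma(w)(w')$ on $|T|$ has degree $-2$. It descends to the graded Lie algebra $\n=|\Pi|/\K1$. Hats denote completions.

\begin{theorem}[Massuyeau \cite{Mas}, Kawazumi--Kuno {\cite[Theorem 1.2.1]{KK}}]\label{thm:KK}
There is an isomorphism of filtered algebras $\theta\colon\widehat{\K\pi}\to\widehat\Pi$, with $\theta(\gamma)=1+[\gamma]+(\text{higher terms})$ for $\gamma\in\pi$, that induces an isomorphism of Lie algebras $\widehat\g\to\widehat\n$.
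\end{theorem}
\noindent The references treat a surface with one boundary component. There $\theta$ sends the boundary loop to $e^\omega$, so the statement passes to the closed surface.

\begin{lemma}\label{lem:inj}
The map $\g\to\widehat\g$ is injective.
\end{lemma}
\noindent Proof. Represent an element of the kernel by $a\in|\K\pi|$ of augmentation zero, so that $a$ lies in the image of every $I^n$. The function $\rho\mapsto\Tr\rho(a)$ on $\Hom(\pi,\mathrm{GL}_N(\overline\K))$ then vanishes to infinite order at the trivial representation. This variety is irreducible \cite{RBC}, so the function is zero. Hence $a$ is killed by all characters of all finite quotients of $\pi$. Finite quotients separate the conjugacy classes of $\pi$ \cite{Ste}, and so $a=0$.\qed

\section{Flat Homological Connections}\label{sec:flat}

We use the definitions of \cite[Section 7]{Tan1}. Put $A=\K\pi$ and $B=A\otimes A^{\mathrm{op}}$. A derivation $f$ of $A$ induces a derivation $\tilde f$ of $B$. An additive $\K$-linear endomorphism $\lambda$ of a $B$-module is an \textit{$\tilde f$-derivation} if $\lambda(bp)=\tilde f(b)p+b\lambda(p)$. A \textit{homological connection} $\nabla$ consists of a finite resolution $P$ of $\Omega^1A$ by finitely generated projective $B$-modules, together with connections $\nabla_n\colon P_n\to\Omega^1B\otimes_BP_n$. It is \textit{flat} if every $\nabla_n^2$ vanishes. Its divergence is
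\[
 \Div^\nabla(f)=\sum_n(-1)^n\Tr\big(\lambda_n-(i_{\tilde f}\otimes\id)\circ\nabla_n\big)\in|B|=|A|\otimes|A|,
\]
where $\lambda$ is any chain map of $\tilde f$-derivations lifting the Lie derivative along $f$. The main theorem of \cite{Tan1} (Theorem 8.2 and Corollary 8.3 there) provides one flat $\nabla$ for which the image of $\Div^\nabla$ in $\g\otimes\g$ descends to a cocycle $\Div$ on $\HH^1(A)$ with $\Div\circ\,\vv=\delta$.

\begin{theorem}\label{thm:flat}
The map $\Div^\nabla\colon\Der_\K(A)\to\g\otimes\g$ is the same for all flat homological connections $\nabla$.
\end{theorem}

The following lemma is a case of the correspondence between flat connections and descent data (see \cite{Brz}).

\begin{lemma}\label{lem:descent}
If $\nabla$ is a flat connection on a $B$-module $Q$, then $B\otimes\Ker\nabla\to Q$ is an isomorphism.
\end{lemma}
\noindent Proof. We have $\Omega^nB\otimes_BQ\cong(B/\K)^{\otimes n}\otimes Q$. Write $\nabla q=\sum db_i\otimes q_i$ with the $b_i$ linearly independent modulo $\K$. Then $0=\nabla^2q=-\sum db_i\cdot\nabla q_i$ gives $\nabla q_i=0$, and hence also $\nabla(q-\sum b_iq_i)=0$. This proves surjectivity. If $q_0+\sum b_iq_i=0$ with all $q_i\in\Ker\nabla$ and with the $b_i$ as before, applying $\nabla$ shows that all $q_i$ vanish.\qed\\

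\noindent\textbf{Proof of Theorem \ref{thm:flat}.} Let $(P,\nabla)$ and $(P',\nabla')$ be flat, and fix $f$. By Lemma \ref{lem:descent}, all $P_n$ and $P'_n$ have bases of flat elements. In these bases $(i_{\tilde f}\otimes\id)\circ\nabla_n$ applies $\tilde f$ to each coordinate, and we denote this operator simply by $\tilde f$.

Choose a chain map $\varphi\colon P\to P'$ over the identity of $\Omega^1A$. The chain map $\lambda'\varphi-\varphi\lambda$ is $B$-linear and lifts zero, so it equals $\partial h+h\partial$ for some $B$-linear $h$. On the cone $Q_n=P'_n\oplus P_{n-1}$ of $\varphi$, the $\tilde f$-derivation $\Lambda(p',p)=(\lambda'p'+hp,\lambda p)$ is a chain map, and
\begin{equation}\label{eq:cone}
 \Div^{\nabla'}(f)-\Div^\nabla(f)=\Tr(\Lambda_{\mathrm{even}}-\tilde f)-\Tr(\Lambda_{\mathrm{odd}}-\tilde f).
\end{equation}
The complex $Q$ is contractible, so every $B$-linear chain endomorphism of it has alternating trace zero. We may therefore replace $\Lambda$ in (\ref{eq:cone}) by any chain map of $\tilde f$-derivations.

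Split $Q_n=Z_n\oplus Z'_n$ with $\partial\colon Z'_n\cong Z_{n-1}$. Choose $\tilde f$-derivations on the projective modules $Z_n$ and transport them to the $Z'_{n+1}$. The resulting $\Lambda$ commutes with the isomorphism $G=\partial+\partial^{-1}\colon Q_{\mathrm{odd}}\to Q_{\mathrm{even}}$. Thus (\ref{eq:cone}) equals
\[
 \tau(G):=\Tr(G\tilde fG^{-1}-\tilde f).
\]
The function $\tau$ is additive on products of invertible matrices and is unchanged by stabilisation. It therefore factors through $K_1(B)$.

Now $B\cong\K[\pi\times\pi]$, and $\pi\times\pi$ is a torsion-free $\mathrm{CAT}(0)$ group. The $K$-theoretic assembly map for it is surjective in degree one by Bartels and L\"uck \cite[Theorem B]{BL}. Since $\K$ is a field, this says that $K_1(B)$ is generated by $\K^\times$ and $\pi\times\pi$ (see \cite[Proposition 2.2]{LR}). The function $\tau$ vanishes on $\K^\times$, and sends the two factors $\pi$ into $|A|\otimes1$ and $1\otimes|A|$. Its image in $\g\otimes\g$ is thus zero.\qed

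\section{Cocycles and Simple Loops}\label{sec:simple}

No continuity is assumed in this section. Curves are represented by closed geodesics, and to \textit{cross} means to intersect transversally. A basis element $e=a\otimes b$ of $\g\otimes\g$ crosses a curve if $a$ or $b$ does.

\begin{proposition}\label{prop:simple}
For every cocycle $D$ there is a unique $m\in\g\otimes\g$ such that $D-\partial m$ vanishes on all powers of non-separating simple loops.
\end{proposition}

We begin with the action of simple loops. Let $\Gamma$ consist of one oriented simple closed geodesic or of two disjoint ones. A class crossing $\Gamma$ is cut by it into arcs. It is determined by the sequence of homotopy classes of these arcs, with end points free to move along $\Gamma$, together with one twisting integer at each crossing. These data are unique up to cyclic rotation, by the conjugacy theorems for amalgamated products and HNN extensions (see \cite[Section IV.2]{LS} and \cite{Cha}). For $\alpha$ in $\Gamma$, each term of $[\alpha^n,a]$ adds $n$ to one twisting integer.

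It follows that $\g\otimes\g$ is a direct sum of \textit{$\Gamma$-blocks}, obtained by fixing the arcs and any factor that does not cross $\Gamma$. Each block is the space of invariants of a finite permutation group in a Laurent polynomial ring $\K[t_1^{\pm1},\dotsc,t_k^{\pm1}]$, with one variable for each crossing. On it $\alpha^n$ acts as multiplication by
\begin{equation}\label{eq:power}
 p_n^\alpha=n\sum_{j\text{ on }\alpha}\epsilon_jt_j^n ,
\end{equation}
where $\epsilon_j$ is the sign of the $j$-th crossing. In particular, an element is killed by $\alpha$ exactly when none of its basis elements crosses $\alpha$. Since finitely many non-separating simple curves fill $\Sigma$, we obtain:
\begin{equation}\label{eq:noinv}
 \text{an element of $\g\otimes\g$ killed by all non-separating simple loops is zero.}
\end{equation}

Let $M_\alpha$ be the span of the $\alpha^k\otimes\alpha^l$ with $k,l\neq0$. Every component of $\Sigma\setminus\alpha$ has positive genus, so it is filled by the simple closed geodesics in its interior. Hence every basis element outside $M_\alpha$ crosses some simple geodesic disjoint from $\alpha$.

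\begin{lemma}\label{lem:local}
For each simple $\alpha$ there is a unique combination $m_\alpha$ of basis elements crossing $\alpha$ such that $D(\alpha^n)-\alpha^n\cdot m_\alpha\in M_\alpha$ for all $n$. If $e$ crosses two disjoint simple curves $\alpha$ and $\beta$, it has the same coefficient in $m_\alpha$ and in $m_\beta$.
\end{lemma}
\noindent Proof. Let $e\notin M_\alpha$ be a basis element, and let $\beta$ be any simple curve disjoint from $\alpha$ that crosses $e$. Let $c_n$ and $c'_l$ be the components of $D(\alpha^n)$ and $D(\beta^l)$ in the $\{\alpha,\beta\}$-block of $e$. Since $[\alpha^n,\beta^l]=0$, we have
\[
 p_n^\alpha c'_l=p_l^\beta c_n .
\]
If $e$ does not cross $\alpha$, then $p^\alpha_n=0$ and $p_1^\beta\neq0$, so $c_n=0$. Otherwise $p_1^\alpha$ and $p_1^\beta$ are non-zero and involve disjoint sets of variables, so they are coprime. Then $c_1=p_1^\alpha f$ and $c'_1=p_1^\beta f$ for an invariant Laurent polynomial $f$, and consequently $c_n=p_n^\alpha f$ and $c'_l=p_l^\beta f$ for all $n$ and $l$.

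On the $\alpha$-block of $e$, define $m_\alpha$ to be the component of $f$. It is determined by the component of $D(\alpha)$ there, because $p_1^\alpha\neq0$. Hence it is unique, and vanishes on all but finitely many blocks. The same $f$ gives $m_\beta$, which proves the last claim.\qed

\begin{lemma}\label{lem:conn}
For each basis element $e$, the simple curves crossing $e$ span a connected subgraph of the curve graph.
\end{lemma}
\noindent Proof. There is a simple curve $\gamma$ such that every simple curve crossing $\gamma$ crosses $e$. Indeed, take a boundary curve of the subsurface filled by the first factor of $e$, or any curve if that factor fills $\Sigma$. The curves crossing $\gamma$ are the vertices at distance at least $2$ from $\gamma$. They span a connected subgraph, since the union of two consecutive spheres in the curve graph of $\Sigma$ is connected by Wright \cite[Theorem 1.1]{Wri}.

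A curve $\alpha\neq\gamma$ disjoint from $\gamma$ is adjacent to a curve crossing $\gamma$. If $\gamma$ itself crosses $e$, then $e\notin M_\gamma$, so $\gamma$ is adjacent to another curve crossing $e$.\qed\\

\noindent\textbf{Proof of Proposition \ref{prop:simple}.} Uniqueness follows from (\ref{eq:noinv}). By the two lemmas, the coefficient of $e$ in $m_\alpha$ is the same for all $\alpha$ crossing $e$. Let $m$ have these coefficients. This is a finite sum, since every $e$ crosses a member of a fixed finite filling system. We have $\alpha^n\cdot m=\alpha^n\cdot m_\alpha$, so after subtracting $\partial m$ we may assume $D(\alpha^n)\in M_\alpha$ for all simple $\alpha$ and all $n$.

Let $\alpha$ be non-separating, let $n\neq0$, and write $D(\alpha^n)=\sum c_{kl}\,\alpha^k\otimes\alpha^l$. Choose a simple $\beta$ meeting $\alpha$ once. Then $\alpha^n\beta$ is simple, and
\[
 \pm nD(\alpha^n\beta)=\alpha^n\cdot D(\beta)-\beta\cdot D(\alpha^n).
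\]
Keep only the terms whose second factor is homologous to a multiple of $\alpha$. What remains is $\sum kc_{kl}\,\alpha^k\beta\otimes\alpha^l=0$. Hence all $c_{kl}$ vanish.\qed

\section{Cycles and Cyclic Words}\label{sec:cycles}

We turn to the graded Lie algebra. Write $x=x_1$ and $y=y_1$. Let $H'$ be the span of the other letters, and put $\omega'=\sum_{i\geq2}[x_i,y_i]$. Let $L$ be the span of $x_1,\dotsc,x_g$, and put $L'=L\cap H'$. Setting all $y_i$ equal to zero gives an algebra map from $\Pi$ onto the tensor algebra $T(L)$, which is left inverse to the natural map $T(L)\to\Pi$.

Let $\s\subset|T|$ be the Lie subalgebra generated by all $|\ell^n|$ with $\ell\in H$ and $n\geq0$. It is graded. By polarisation it contains $|\ell^n\ell'|$ for all $\ell,\ell'\in H$. For a symmetric polynomial $F(t,t')=\sum_jf_j(t)f'_j(t')$ and $z,z'\in H'$, put
\[
 F*z=\sum_jf_j(x)\,z\,f'_j(x),\qquad E(F;z,z')=|(F*z)\,z'|.
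\]
The derivation $\sigma(E(F;z,z'))$ kills $x$, and sends $u\in H'$ to $F*\big((z,u)z'+(z',u)z\big)$.

\begin{lemma}\label{lem:current}
All the elements $E(F;z,z')$ belong to $\s$.
\end{lemma}
\noindent Proof. Under $S^2H'\cong\mathfrak{sp}(H')$ we have $[E(F;X),E(G;Y)]=E(FG;[X,Y])$. Since $\mathfrak{sp}(H')$ is perfect, the $F$ for which the lemma holds form an algebra. Polarising $|\ell^2|$, $|\ell^3|$ and $|\ell^4|$ shows that it contains $1$, $t+t'$ and $t^2+tt'+t'^2$. These generate the symmetric polynomials.\qed

\begin{definition}
A \textit{cycle} $C$ of length $|C|=r\geq1$ is a cyclic sequence of distinct \textit{vertices} $v_1,\dotsc,v_r\in\K$, in which each edge $v_j\to v_{j+1}$ has a label $z_j\in\{x_2,\dotsc,x_g\}$. For polynomials $f_j$ and letters $u_j\neq x$, put
\[
 \varphi_C\,|f_1(x)u_1\cdots f_r(x)u_r|=\sum_{k\in\mathbb{Z}/r}\ \prod_jf_j(v_{j+k})\,\delta_{u_j,z_{j+k}} .
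\]
Let $\varphi_C$ vanish on words in which the number of letters other than $x$ is not $r$. It kills all words containing some $y_i$, so it is a functional on $\n$. A pair $(C,C')$ is \textit{admissible} if the two cycles have no common vertex and both have length at least $7$.
\end{definition}

\begin{proposition}\label{prop:detect}
If $N\subset\n\otimes\n$ is a non-zero $\s$-submodule, then $(\varphi_C\otimes\varphi_{C'})(N)\neq0$ for some admissible pair.
\end{proposition}

To control the relation $\omega=0$ we use representations of Calogero--Moser type. Take distinct $t_1,\dotsc,t_n\in\K$, arbitrary $s_1,\dotsc,s_n\in\K$, and a linear map $Z\colon H'\to\mathfrak{gl}_n$ such that the matrix $\omega'(Z)$ has zero diagonal. These data extend to a representation of $\Pi$ by
\[
 x=\diag(t_a),\qquad y_{aa}=s_a,\qquad y_{ab}=-\omega'(Z)_{ab}/(t_a-t_b)\quad(a\neq b).
\]
If $w\in|T|$ has degree at most $d$ in $y$, its trace has degree at most $d$ in $s$. We call the part of degree $d$ the \textit{$d$-symbol} of $w$.

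\begin{lemma}\label{lem:symbol}
If the $d$-symbol of $w$ vanishes for all such data, then $w$ is equal in $|\Pi|$ to an element of degree less than $d$ in $y$. For $d=0$ this means that $w=0$ in $|\Pi|$.
\end{lemma}
\noindent Proof. In $\Pi$ we have $yx=xy+\omega'$, so $x$ and $y$ commute up to terms of lower degree in $y$. Up to such terms, the part of $w$ with $r\geq1$ letters from $H'$ is therefore given by a cyclically invariant polynomial map $w_r\colon(\K^2)^r\to H'^{\otimes r}$. It records the monomials in $x,y$ between consecutive letters from $H'$. Similarly $w_0$ is a polynomial on $\K^2$. With $P_a=(t_a,s_a)$ and $Z_{ab}\in H'^*$, the symbol is
\[
 \sum_aw_0(P_a)+\sum_{r\geq1}\ \sum_{a_1,\dotsc,a_r}w_r(P_{a_1},\dotsc,P_{a_r})(Z_{a_1a_2},\dotsc,Z_{a_ra_1}).
\]
Scaling $Z$ separates the values of $r$. Taking $n=1$ gives $w_0=w_1=0$. For $r\geq3$, any $Z$ supported on one oriented $r$-gon is allowed, and this gives $w_r=0$.

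For $r=2$, taking $n=2$ shows that $w_2(P,Q)$ vanishes on $\omega'$-orthogonal pairs of covectors. So $w_2=F(P,Q)\,\omega'$ with $F$ antisymmetric. Next take $n=3$ and $\omega'(Z_{12},Z_{21})=\omega'(Z_{23},Z_{32})=\omega'(Z_{31},Z_{13})=1$. This gives $F(P,Q)+F(Q,R)+F(R,P)=0$, that is, $F(P,Q)=f(P)-f(Q)$ for a polynomial $f$. Thus $w_2$ is represented by a multiple of $|f(x,y)\,\omega'|$, where we may write $f$ as a sum of symmetrised monomials. These are combinations of powers $\ell^k$ with $\ell\in\K x+\K y$, and $|\ell^k\omega'|=-|\ell^k[x,y]|=0$ in $|\Pi|$.\qed\\

Let $\pr\colon\n\to|T(L)|$ set all $y_i$ equal to zero and then keep only the words with at least $7$ letters other than $x$. Call a subspace $Y\subset\n$ \textit{eventually stable} if, for each $f\in Y$, we have $[E,f]\in Y$ for all homogeneous $E\in\s$ of sufficiently large degree.

\begin{lemma}\label{lem:stable}
If $Y\neq0$ is eventually stable, then $\pr(Y)\neq0$.
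\end{lemma}
\noindent Proof. Grade $\n$ by the total number of letters $y_1,\dotsc,y_g$. Choose a non-zero element of $Y$ whose top degree is least, and let $f$ be its top component. Elements of $|T(L)|$ lower this degree by one. So $f$ is killed by all homogeneous elements of $\s\cap|T(L)|$ of large degree. We claim that $f$ lies in the image of $|T(L)|$.

Represent $f$ by an element of $|T|$ of least possible degree $d$ in $y$, and suppose $d\geq1$. The $(d-1)$-symbol of $[|x^{k+1}|,f]$ is obtained from the $d$-symbol of $f$ by applying $(k+1)\sum_at_a^k\,\partial/\partial s_a$. It vanishes for all large $k$. By Vandermonde's determinant, the $d$-symbol of $f$ is independent of $s$, hence zero. This contradicts Lemma \ref{lem:symbol}, so $d=0$.

As in that lemma, $f$ is now given by polynomials $f_r(t_1,\dotsc,t_r)\in H'^{\otimes r}$, which we may treat separately. Let $r=1$ or $r\geq3$. Applying $E(F;x_i,x_i)$ with $i\geq2$ gives
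\[
 \sum_jF(t_j,t_{j+1})\,X_i^{(j)}f_r=0,
\]
where $X_i$ sends $y_i$ to $x_i$ and kills the other letters, and $X_i^{(j)}$ acts on the $j$-th factor. At a generic point the unordered pairs $\{t_j,t_{j+1}\}$ are distinct, so the values $F(t_j,t_{j+1})$ can be prescribed freely, even with $F$ divisible by a high power of $tt'$. Hence every $X_i^{(j)}f_r$ vanishes, and $f_r$ takes values in $L'^{\otimes r}$.

For $r=2$, let $0\neq\ell\in L'$, and let $f_\ell(t,t')\in H'$ be the contraction of the first factor of $f_2$ with $(\ell,\,\cdot\,)$. Apply $|\ell^{k+1}|$ and evaluate on a $(k+1)$-gon. Letting one edge be a covector that kills $\ell$, we find $f_\ell=b\,\ell$ for a polynomial $b(t,t')$. Letting all edges take the value $1$ on $\ell$, we find that the sum of $b$ around the polygon is zero. So $b=b_0(t)-b_0(t')$. Since $f_\ell$ is linear in $\ell$, the polynomial $b$ does not depend on $\ell$. Therefore $f_2+b\,\omega'$ takes values in $L'\otimes L'$, while $b\,\omega'$ represents zero in $|\Pi|$ as before. This proves the claim.

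Thus $f$ has degree zero for our grading, and $f$ itself belongs to $Y$. If $f$ involves only $x$, apply $|x_2^ky|$, which acts by $x\mapsto-x_2^k$. If $f$ involves some $x_j$ with $j\geq2$, apply $|x_j^ky_j|$, which acts by $x_j\mapsto-x_j^k$. With one variable $\xi_a$ for each run of $x_j$'s between the other letters, the latter operator is $-\sum_a\xi_a^k\,\partial/\partial\xi_a$. In both cases, for large $k$, we obtain a non-zero element of $Y$ in $|T(L)|$ all of whose words have at least $k$ letters other than $x$.\qed\\

\noindent\textbf{Proof of Proposition \ref{prop:detect}.} Let $N'$ be the span of the bihomogeneous components of elements of $N$. Let $m'$ be such a component of $m\in N$, and let $E\in\s$ be homogeneous of large degree. Then $(\sigma(E)\otimes\id)m'$ and $(\id\otimes\,\sigma(E))m'$ are bihomogeneous components of $E\cdot m$, so they lie in $N'$. Hence contracting either factor of $N'$ with a functional gives an eventually stable subspace.

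Applying Lemma \ref{lem:stable} to the first factor and then to the second, we obtain $(\pr\otimes\pr)N'\neq0$. As $\pr$ is graded, $(\pr\otimes\pr)N\neq0$. A non-zero polynomial is non-zero at some point with distinct coordinates, and this point provides the admissible pair.\qed

\section{Normalised Cocycles}\label{sec:walks}

Call a $1$-cocycle $D\colon|T|\to\n\otimes\n$ \textit{normalised} if $D|\ell^n|=0$ for all $\ell\in H$ and $n\geq0$. Such a cocycle vanishes on $\s$, and is therefore $\s$-equivariant. The aim of this section is the following theorem, which involves no continuity assumption.

\begin{theorem}\label{thm:graded}
The space of normalised cocycles has dimension at most one.
\end{theorem}

Fix a normalised cocycle $D\neq0$. For a finite set $S\subset\K$, put $p_S=\prod_{v\in S}(x-v)$. A functional on $\n$ \textit{lives on $S$} if it kills $|p_S^2u|$ for all $u\in T$. We also write $C$ for the set of vertices of a cycle $C$. Since $\varphi_C$ kills all $|p_Cu|$, both $\varphi_C$ and $\varphi_C\circ\sigma(w)$ live on $C$, for any $w\in|T|$.

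\begin{lemma}\label{lem:peetre}
Let $\psi=\varphi\otimes\varphi'$, where $\varphi$ and $\varphi'$ live on $S$. If $u$ is a word with fewer than $n$ letters from $\{y,y_2\}$, then $\psi D|p_S^{4n}u|=0$.
\end{lemma}
\noindent Proof. Put $h=|p_S^4x_2|\in\s$ and $\Delta=\sigma(h)$. Then $\Delta y_2=p_S^4$, the element $\Delta y=\partial_xh$ lies in the ideal generated by $p_S^2$, and $\Delta$ kills the other letters. Hence $\psi D\Delta=\psi\Delta D=0$.

The derivation $\Delta$ lowers the number of letters from $\{y,y_2\}$, so $\Delta^nu=0$. Also $\Delta^n(y_2^n)=n!\,p_S^{4n}$. Integrating by parts modulo the image of $\Delta$, we get
\[
 n!\,|p_S^{4n}u|=|\Delta^n(y_2^n)\,u|\equiv(-1)^n|y_2^n\,\Delta^nu|=0 .
\]
The lemma follows.\qed\\

This allows us to evaluate $D$ on words in a quiver with the infinite vertex set $\K$.

\begin{definition}
A \textit{walk} is a non-empty cyclic sequence of edges $v_j\to v_{j+1}$, where the $v_j\in\K$ need not be distinct. The $j$-th edge is labelled by a letter $u_j\neq x$. Between two consecutive edges lies a \textit{corner} at $v_j$, also called a \textit{visit} to $v_j$, which carries a polynomial $f_j(x)$. The corner is \textit{plain} if $f_j=1$.
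\end{definition}

Each computation below involves a finite set $S$ of vertices and a bounded number of letters other than $x$. Take $N$ large compared with this bound. For $v\in S$, choose a polynomial $\varepsilon_v$ congruent to $1$ modulo $(x-v)^N$, and to $0$ modulo $(x-u)^N$ for the other $u\in S$. We regard a walk as the cyclic word
\[
 |\varepsilon_{v_1}f_1u_1\cdots\varepsilon_{v_r}f_ru_r| .
\]
Call a word \textit{negligible} if it has a factor $p_S^{\lfloor N/2\rfloor}$. If $\varphi$ and $\varphi'$ live on a subset $S_0$ of $S$, Lemma \ref{lem:peetre} shows that $(\varphi\otimes\varphi')D$ kills the negligible words. It also shows that the value on a walk does not depend on the choices, and that
\begin{equation}\label{eq:support}
 (\varphi\otimes\varphi')D(w)=0\quad\text{if the walk $w$ visits a vertex outside $S_0$.}
\end{equation}
For an admissible pair we write $\langle C,C'|w\rangle=(\varphi_C\otimes\varphi_{C'})D(w)$.

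The image of $D$ is an $\s$-submodule. By Proposition \ref{prop:detect}, some $\langle C,C'|\,\cdot\,\rangle$ is non-zero. Let $k$ be the least number of letters $y$ in a word on which one of these functionals is non-zero. Call $(C,C',w)$ \textit{effective} if $(C,C')$ is admissible, $w$ is a walk with $k$ edges labelled $y$, and $\langle C,C'|w\rangle\neq0$. Effective triples exist, because $D$ kills $|\K[x]|$ and $\sum_v\varepsilon_v\equiv1$ modulo $p_S^N$.

Let $w_1$ and $w_2$ be walks with at least two edges each. Suppose that $w_1$ has an edge $v\to v'$ labelled $z\in H'$, and that $w_2$ has an edge $v'\to v$ labelled $z'\in H'$. Their \textit{splice} is the walk obtained by deleting these two edges and joining the remaining paths. This merges two pairs of corners, whose polynomials are multiplied. The bracket $[w_1,w_2]$ is the sum of all splices with coefficients $(z,z')$, up to negligible words and words with fewer letters $y$. So if $w_1$ and $w_2$ together have at most $k$ edges labelled $y$, the cocycle condition reads
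\begin{equation}\label{eq:cocycle}
 \sum_{\text{splices }w}(z,z')\,\langle C,C'|w\rangle=(\varphi_C\otimes\varphi_{C'})\big(w_1\cdot Dw_2-w_2\cdot Dw_1\big).
\end{equation}

\begin{lemma}\label{lem:rules}
Let $(C,C')$ be admissible. The following statements hold, and so do those with $C$ and $C'$ exchanged.
\begin{enumerate}[(1)]
\item If the walk $w$ has a corner outside $C$, then $\varphi_C\circ\sigma(w)=0$.
\item Let the walk $w$ consist of an edge labelled $y_i$, $i\geq2$, and a non-empty path $\gamma$. Then $\varphi_C\circ\sigma(w)=0$ unless $\gamma$ is a subpath of $C$, with the same labels and without repeated edges. In that case $\varphi_C\circ\sigma(w)=-\prod_jf_j(v_j)\,\varphi_{C^-}$, where $C^-$ is $C$ with $\gamma$ replaced by one edge labelled $x_i$.
\item If $\tau$ is a walk with three edges, then $(\varphi_C\otimes\varphi_{C'})(w\cdot D\tau)=0$ for all $w\in|T|$.
\item Let $(C,C',w)$ be effective, let $v,v'\in\K$, and let $i\geq2$. Among the edges joining $v$ and $v'$ in either direction, count those labelled $x_i$ minus those labelled $y_i$. The result is the same for $w$ as for $C\cup C'$.
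\end{enumerate}
\end{lemma}
\noindent Proof. (1) The corner in question is divisible by $p_C^N$, so every cyclic derivative of $w$ lies in the ideal generated by $p_C$.

(2) Every term of a cyclic derivative of $w$ contains the letter $y_i$, except the one obtained by deleting the given edge. So $\sigma(w)$ contributes only through the substitution $x_i\mapsto-\gamma$, and the claim follows from the definition of $\varphi_C$.

For (3) and (4), put $E=E\big(\varepsilon_v(t)\varepsilon_{v'}(t')+\varepsilon_{v'}(t)\varepsilon_v(t');x_i,y_i\big)$, which lies in $\s$ by Lemma \ref{lem:current}. Up to negligible words and words with fewer letters $y$, the derivation $\sigma(E)$ multiplies a walk by minus the count in (4). It acts on $\varphi_C$ and $\varphi_{C'}$ by the same rule. (The scalars are doubled if $v=v'$.) Since $D$ commutes with $E$, we obtain (4).

(3) Put $\psi=(\varphi_C\circ\sigma(w))\otimes\varphi_{C'}$. As $|C'|\geq7$, some edge $v\to v'$ of $C'$ has neither end on $\tau$. Let $x_i$ be its label. The derivation $\sigma(E)$ maps $T$ into the ideal generated by $p_C^2$, so $\psi(E\cdot m)=-\psi(m)$ for all $m$. Hence $\psi D\tau=-\psi D[E,\tau]$.

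Each term of $[E,\tau]$ places a corner of $\tau$ next to a factor divisible by $p_{S\setminus\{v,v'\}}^{\lfloor N/2\rfloor}$. This includes the terms coming from $y\mapsto\partial_xE$, by the Leibniz rule. The corners of $\tau$ are divisible by $p_{\{v,v'\}}^N$, so $[E,\tau]$ is negligible and $\psi D\tau=0$. The other summand of $w\cdot D\tau$ is treated symmetrically.\qed\\

By (\ref{eq:support}), an effective walk stays on $C\cup C'$. By (4), it contains every edge of $C\cup C'$ in one of the two directions. It must also pass from each cycle to the other, so
\begin{equation}\label{eq:lower}
 \text{an effective walk has at least $|C|+1$ corners on $C$ and at least $|C'|+1$ corners on $C'$.}
\end{equation}

We now establish three moves. In the first two, $(C,C')$ is admissible and $w$ is a walk on $C\cup C'$ with at least two edges, at most $k$ of which are labelled $y$.

\begin{lemma}[Subdivision]\label{lem:sub}
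Let $v\to v^+$ be an edge of $C$ labelled $x_i$, and let $u\notin C\cup C'$. Form $\tilde C$ by replacing this edge with a path $v\to u\to v^+$ with any labels from $\{x_2,\dotsc,x_g\}$. Then
\[
 \langle C,C'|w\rangle=\sum_{\tilde w}\langle\tilde C,C'|\tilde w\rangle,
\]
where $\tilde w$ ranges over the results of making the same replacement, with a plain corner at $u$, at one edge $v\to v^+$ of $w$ labelled $x_i$.
\end{lemma}
\noindent Proof. Close the new path by an edge $v^+\to v$ labelled $y_i$, to obtain a plain triangle $\tau$. Apply (\ref{eq:cocycle}) to $\tau$ and $w$, with the pair $(\tilde C,C')$. Since $w$ avoids $u$, the splices are the $\tilde w$, each with coefficient $-1$. By Lemma \ref{lem:rules} (1)--(3), the right-hand side is $-\langle C,C'|w\rangle$.\qed

\begin{lemma}[Sliding]\label{lem:slide}
Let $u\to v$ be an edge of $C$. Suppose that $w$ visits $v$ at least twice. Suppose also that it visits $u$ exactly once, arriving from a vertex other than $v$ and leaving along an edge $h\colon u\to v$. Let $a\colon v\to v'$ be the edge of $w$ following $h$. Then $\langle C,C'|w\rangle$ is a linear combination of values $\langle C,C'|w'\rangle$, with one term for each edge $a'\colon v'\to v$ of $w$ other than $a$. The term is absent if $a$ or $a'$ is labelled $y$.

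The walk $w'$ is obtained by replacing the path $ha$ with an edge $e\colon u\to v'$ labelled $x_2$, and replacing $a'$ with $e^*h$, where $e^*\colon v'\to u$ is labelled $y_2$. Its coefficient is, up to sign, the pairing of the labels of $a$ and $a'$. It visits $u$ twice, visits $v$ one time fewer than $w$ does, and visits every other vertex as often as $w$ does.
\end{lemma}
\noindent Proof. Let $w_1$ be the triangle $hae^*$, whose corner at $v$ is taken from $w$ and whose other corners are plain. Let $w_2$ be $w$ with $ha$ replaced by $e$. The edges of $w_2$ at $u$ are $e$ and one incoming edge that does not start at $v$. So $h$ takes part in no splice, and $e^*$ splices only with $e$, giving $w$. The splices of $a$ give the walks $w'$.

It remains to see that the right-hand side of (\ref{eq:cocycle}) is zero. The term $w_2\cdot Dw_1$ contributes nothing by Lemma \ref{lem:rules} (3). By (1) and (2) of that lemma, the term $w_1\cdot Dw_2$ contributes a multiple of $(\varphi_{C^-}\otimes\varphi_{C'})Dw_2$, where $C^-$ omits the vertex $v$. Since $w_2$ still visits $v$, this is zero by (\ref{eq:support}).\qed

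\begin{corollary}\label{cor:spread}
If $(C,C',w)$ is effective, there is an effective triple $(\tilde C,C',\tilde w)$ with the same number of corners on $C'$, in which each vertex of $\tilde C$ is visited at most twice.
\end{corollary}
\noindent Proof. If $v\in C$ is visited at least three times, subdivide the edge of $C$ entering $v$ and then slide. Some resulting triple is effective. The number of corners on $C'$ is unchanged, and $\sum_{v\in C}\max(0,\mathrm{visits}(v)-2)$ has decreased. Repeat.\qed

\begin{lemma}[Cutting]\label{lem:cut}
Let $(C,C',w)$ be effective. Assume that $w$ has the least number of corners on $C'$ among effective triples with this $C'$, and that it visits each vertex of $C$ at most twice. Then $w$ consists of a path going once around $C$ and a path whose interior corners all lie on $C'$. In particular it has $|C|+1$ corners on $C$. The polynomials at these corners do not vanish at their vertices.
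\end{lemma}
\noindent Proof. Choose a subpath $\gamma$ of $w$ from a corner at $v_1\in C$ to a corner at $v_2\in C$, which has interior corners and has them all on $C'$. Let $\gamma'$ be the rest of $w$, including the polynomials at these two corners. Close $\gamma$ by an edge $e\colon v_2\to v_1$ labelled $x_2$, to get a walk $w_1$ whose two new corners are plain. Close $\gamma'$ by an edge $e^*\colon v_1\to v_2$ labelled $y_2$, to get $w_2$.

The path $\gamma'$ has no edge $v_1\to v_2$ labelled $y_2$. Indeed, by Lemma \ref{lem:rules} (4), such an edge would come with a further edge between $v_1$ and $v_2$ labelled $x_2$, in addition to the two edges of $C$ at $v_1$. With the first edge of $\gamma$, this makes five edges at $v_1$, whereas two visits allow only four.

So $e$ splices only with $e^*$, and this splice is $w$. Every other splice uses an edge of $\gamma$, which has an end on $C'$. Such a splice has fewer corners on $C'$ than $w$, so its value is zero by minimality. Therefore the right-hand side of (\ref{eq:cocycle}) is non-zero.

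The walk $w_1$ has corners on both cycles, and $w_2$ has corners on $C$. By Lemma \ref{lem:rules} (1), we must have $\varphi_C\circ\sigma(w_2)\neq0$. By (2), the path $\gamma'$ is a subpath of $C$, and its polynomials do not vanish at their vertices. By (4), it contains all the edges of $C$.\qed\\

\noindent\textbf{Proof of Theorem \ref{thm:graded}.} For an admissible pair and vertices $v\in C$, $v'\in C'$, let $w(v,v';z,z')$ be the following plain walk. It goes once around $C$ from $v$, follows an edge $v\to v'$ labelled $z$, goes once around $C'$, and returns along an edge labelled $z'$.

We first show that some walk of this form is effective. Start with any effective triple and, keeping $C'$, minimise the number of corners on $C'$. By Corollary \ref{cor:spread} and Lemma \ref{lem:cut}, we reach an effective triple with $|C|+1$ corners on $C$. By (\ref{eq:lower}), this is the least number possible for this $C$. We may thus repeat the argument with the cycles exchanged, and obtain an effective triple with $|C|+1$ corners on $C$ and $|C'|+1$ corners on $C'$. Every vertex is then visited at most twice.

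Write each corner polynomial as a constant plus a polynomial vanishing at its vertex, expand, and keep an effective term. Lemma \ref{lem:cut} applies to both cycles, and shows that this term is a multiple of some $w(v,v';z,z')$.

If $u$ precedes $v$ on $C$, Lemma \ref{lem:slide} gives
\begin{equation}\label{eq:std}
 \langle C,C'|w(v,v';z,z')\rangle=\pm(z,z')\,\langle C,C'|w(u,v';x_2,y_2)\rangle ,
\end{equation}
where the right-hand side is zero if $z$ or $z'$ is $y$. Hence the number
\[
 c(C,v;C',v')=\langle C,C'|w(v,v';x_2,y_2)\rangle
\]
is non-zero for some choice of the data. By (\ref{eq:std}) and its counterpart for $C'$, this number does not depend on $v$ and $v'$, up to sign. By Lemma \ref{lem:sub}, it does not change when either cycle is subdivided.

Any admissible pair can be turned into any admissible pair on entirely new vertices: insert the new vertices by subdivisions, and remove the old ones by inverse subdivisions. Any two admissible pairs are connected in this way through a third. So $c(C,v;C',v')\neq0$ for \textit{every} choice of the data.

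For one fixed choice, $D\mapsto c(C,v;C',v')$ is a linear functional on the space of normalised cocycles. We have shown that it is non-zero on every $D\neq0$, and the theorem follows.\qed

\section{The Uniqueness Theorem}\label{sec:closed}

\begin{theorem}\label{thm:main}
Every continuous cocycle $D\colon\g\to\g\otimes\g$ has the form $D=c\,\delta+\partial m$ for unique $c\in\K$ and $m\in\g\otimes\g$. In particular, $H^1_{\mathrm{cont}}(\g;\g\otimes\g)$ is one-dimensional.
\end{theorem}
\noindent Proof. Let $\mathcal{Z}$ be the space of continuous cocycles that vanish on all powers of non-separating simple loops. It contains $\delta\neq0$. By Proposition \ref{prop:simple}, it suffices to prove $\dim\mathcal{Z}\leq1$.

Let $0\neq D\in\mathcal{Z}$. By continuity and Theorem \ref{thm:KK}, it extends to a continuous cocycle $\widehat D\colon\widehat\n\to\widehat\n\,\widehat\otimes\,\widehat\n$, which is non-zero by Lemma \ref{lem:inj}. Let $D_d\colon|T|\to\n\otimes\n$ be the homogeneous component of $\widehat D$ that raises degrees by $d\in\mathbb{Z}$. The bracket is homogeneous, so each $D_d$ is a cocycle.

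Suppose $d<0$. Since $\n\otimes\n$ begins in degree $2$, the cocycle $D_d$ kills the quadratic elements, and so it is $\mathfrak{sp}(H)$-equivariant. For $\ell\neq0$, choose $\ell'$ with $(\ell',\ell)=1$. Then $|\ell^n|$ is an eigenvector of $\sigma(|\ell\ell'|)$ with eigenvalue $n$, while the eigenvalues in degree $n+d$ are at most $n+d<n$. So $D_d$ is normalised. Non-zero maps of different degrees are linearly independent, and Theorem \ref{thm:graded} therefore shows that at most one $D_d$ with $d<0$ is non-zero.

Consequently there is a least $d$ with $D_d\neq0$. Let $\alpha$ be a non-separating simple loop. Then $D|(\alpha-1)^n|=0$, and the lowest term of $\theta|(\alpha-1)^n|$ is $|[\alpha]^n|$. Taking components of degree $n+d$ gives $D_d|[\alpha]^n|=0$. The classes $[\alpha]$ are the primitive integral vectors, which are Zariski dense in $H$. Hence $D_d$ is normalised.

By Theorem \ref{thm:graded}, the lowest components of all non-zero elements of $\mathcal{Z}$ are proportional to each other. In particular they have the same degree $d$. So $D\mapsto D_d$ is an injective linear map from $\mathcal{Z}$ to a space of dimension one.\qed

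\begin{corollary}\label{cor:HH}
Let $\Psi\colon\HH^1(\K\pi)\to\g\otimes\g$ be a $1$-cocycle such that $\Psi\circ\vv$ is continuous. Then $\Psi(f)=c\Div(f)+f\cdot m$ for unique $c\in\K$ and $m\in\g\otimes\g$.
\end{corollary}
\noindent Proof. By Theorem \ref{thm:main}, it suffices to show that a cocycle $\Psi$ vanishing on $\vv(\g)$ is zero. Poincar\'e duality and Shapiro's lemma give
\[
 \HH^1(\K\pi)=\bigoplus_{|\gamma|}H^1\big(\pi;\K[\pi/Z(\gamma)]\big)\cong\bigoplus_{|\gamma|}H_1(Z(\gamma);\K),
\]
where $Z(\gamma)$ is the centraliser of $\gamma$. For $\gamma\neq1$ the summand is one-dimensional. It is spanned by $\vv(\gamma)$, which is non-zero by (\ref{eq:power}). The remaining summand consists of the derivations $f_\chi\colon\gamma\mapsto\chi(\gamma)\gamma$ with $\chi\in\Hom(\pi,\K)$, and $[f_\chi,\vv(\gamma)]=\chi(\gamma)\vv(\gamma)$. Hence $\vv(\g)$ is an ideal. The cocycle condition now gives $a\cdot\Psi(f)=0$ for all $a\in\g$ and all $f$, so $\Psi=0$ by (\ref{eq:noinv}).\qed

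\begin{corollary}
The continuous cocycles $\g\to\g\otimes\g$ that commute with the orientation-preserving mapping class group are exactly the multiples of $\delta$.
\end{corollary}
\noindent Proof. The cobracket commutes with this group. If $c\,\delta+\partial m$ does too, then $m$ is invariant by the uniqueness in Theorem \ref{thm:main}. Every basis element of $\g\otimes\g$ has an infinite orbit, so $m=0$.\qed

\begin{remark}
Every cocycle with $c=1$ in Corollary \ref{cor:HH} is the divergence of a homological connection, if we no longer require flatness. In the resolution of \cite{Tan1}, the module $P_1$ is free of rank one with a flat generator $q$. Lift $m$ to $\tilde m\in B$ and redefine $\nabla_1q=d\tilde m\otimes q$. This adds $f\cdot m$ to $\Div(f)$. By Theorem \ref{thm:flat} and (\ref{eq:noinv}), a flat connection can only give $m=0$.
\end{remark}

\begin{remark}\label{rem:open}
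We do not know whether $H^1(\g;\g\otimes\g)=\K\,[\delta]$ holds without the continuity assumption. Continuity is used only to pass from $\g$ to $\n$ in the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:simple}, what remains open is whether every cocycle vanishing on the powers of non-separating simple loops is a multiple of $\delta$.

Such a vanishing condition leaves room for unexpected cocycles when the coefficients are $\g$ itself. Let $\lambda\colon\g\to\K$ send the null-homologous basis elements to $1$ and the others to $0$. Then $\lambda([a,b])=0$ for all basis elements $a,b$, because opposite homology classes have intersection number zero. So $(\id\otimes\lambda)\circ\delta$ is a derivation of $\g$ that kills all powers of simple loops. It is non-zero on a figure eight with one separating and one non-separating lobe.
\end{remark}

\end{document}
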